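\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniform in time chaos propagation]
{A short proof of uniform in time chaos propagation for Boltzmann
collision processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mischler and Mouhot on
quantitative, uniform in time chaos propagation for Kac's collision
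process, in every dimension $d\ge2$ and with better rates. (1) For
Maxwell molecules, with or without cutoff, the Fourier transform of the
master equation is the same master equation. An exact formula for the
defect of the tensorized Boltzmann solution and a maximum principle then
give the rate $1/N$. (2) For hard spheres, Gaussian convolution commutes
with the collision operator up to a small error in weighted $L^1$. The
classical $L^1$ uniqueness estimate therefore applies to the mollified
empirical measure, and the known relaxation of the limit equation turns
it into a polynomial rate valid for all times. Neither argument
differentiates the nonlinear flow or couples particle systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The Boltzmann equation}

Let $d\ge2$ and let $d\sigma$ be the uniform probability on
$\Sph^{d-1}$. A collision with parameter $\sigma$ changes a pair of
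velocities $z=(v,v_*)$ into $z'=(v',v_*')$, where
\[
v'=\frac{v+v_*}2+\frac{|u|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|u|}2\,\sigma,\qquad u=v-v_* .
\]
The deviation angle $\theta\in[0,\pi]$ is defined by
$u\cdot\sigma=|u|\cos\theta$. Given a collision kernel
$B=|u|^\gamma\,b(\cos\theta)$, we set
\[
\LL\Psi(z)=\int_{\Sph^{d-1}}b(\cos\theta)\,[\Psi(z')-\Psi(z)]\,d\sigma .
\]
With $(\varphi\oplus\varphi)(z)=\varphi(v)+\varphi(v_*)$, the spatially
homogeneous Boltzmann equation is
\begin{equation}\label{eq:B}
\partial_tf_t=Q(f_t,f_t),\qquad
\la Q(f,g),\varphi\ra
=\tfrac12\,\big\la f\otimes g,\ |u|^\gamma\,\LL(\varphi\oplus\varphi)\big\ra .
\end{equation}
We only consider solutions that conserve momentum and energy. The
kernels are the following, up to a constant factor which fixes the unit
of time.
\begin{itemize}
\item {\bf (HS)} Hard spheres: $\gamma=1$ and $b=1$.
\item {\bf (MM)} Maxwell molecules: $\gamma=0$, $b\ge0$ and
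$0<\int b\,\sin(\theta/2)\,d\sigma<\infty$. This includes the true
Maxwell molecules {\bf (tMM)}, for which
$b\sim C\,\theta^{-(d-1)-1/2}$ near $0$, and Grad's cutoff molecules
{\bf (GMM)}, for which $b=1$.
\end{itemize}

\subsection{The many-particle system}

Kac's process \cite{Kac} is the Markov process $V_t=(v_1,\dots,v_N)$ on
$\R^{dN}$ with generator
\[
G^N=\frac1N\sum_{j<k}|v_j-v_k|^\gamma\,\LL_{jk},
\]
where $\LL_{jk}$ is $\LL$ acting on $(v_j,v_k)$. It conserves
$\sum v_j$ and $\sum|v_j|^2$. Its law $f^N_t$ solves the master equation
$\partial_t\la f^N_t,\Phi\ra=\la f^N_t,G^N\Phi\ra$, and we take
$f^N_0=f_0^{\otimes N}$. We write $\Pi_\ell f^N_t$ for the law of the
first $\ell$ velocities and $\mu_t=N^{-1}\sum_j\delta_{v_j}$ for the
empirical measure. The normalization of $G^N$ is the one for which
\begin{equation}\label{eq:lin}
G^N\la\mu,\varphi\ra=\la Q(\mu,\mu),\varphi\ra .
\end{equation}
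Chaos propagation is the convergence of $\Pi_\ell f^N_t$ to
$f_t^{\otimes\ell}$ as $N\to\infty$.

\subsection{Goals, existing results and method}

On bounded time intervals, chaos propagation goes back to Kac
\cite{Kac} and McKean \cite{McK} for bounded kernels. For hard spheres
it is due to Sznitman \cite{Sz}, after an attempt by Gr\"unbaum
\cite{Gr}. Graham and M\'el\'eard \cite{GM} obtained rates in the cutoff
case. The first estimates uniform in time are those of Mischler and
Mouhot \cite{MM10,MM13}. They rest on a differential calculus on spaces
of measures, on second order expansions of the nonlinear flow that are
integrable in time, and on a separate stability estimate in a weak
distance.

Other proofs have been found since. For hard spheres, Norris \cite{No}
obtained Wasserstein estimates on bounded time intervals from a signed
branching process. Heydecker \cite{He1} combined this with the stability
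estimates of \cite{MM13} to reach polynomial rates for all times when
$d\ge3$. For Maxwell molecules in dimension $3$, Cortez and Fontbona
\cite{CF} obtained a uniform rate close to $N^{-1/3}$ for $W_2^2$, by a
coupling with nonlinear processes and Rousset's relaxation theorem
\cite{Ro}.

Our goal is to prove the main theorem of \cite{MM10} directly. Both of
our arguments start from Bobylev's identity \cite{Bo}.

For Maxwell molecules, this identity says that the Fourier transform of
$f^N_t$ evolves under $G^N$, acting now on the frequencies. This flow
preserves $\sum\xi_j$ and $\sum|\xi_j|^2$ and satisfies a maximum
principle. It is thus enough to bound the defect of $f_t^{\otimes N}$ in
the master equation in terms of these two invariants, which
Lemma~\ref{lem:defect} allows us to do. Testing such a defect against
the dual $N$-particle flow is in the spirit of Bresch, Duerinckx and
Jabin \cite{BDJ}. The decay of the defect comes from the Fourier metrics
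of \cite{GTW,CGT,TV}, and we include the proof.

For hard spheres, the identity shows that only the Lipschitz factor
$|v-v_*|$ prevents $Q$ from commuting with a Gaussian convolution. The
mollified empirical measure is then an approximate solution of
\eqref{eq:B} in weighted $L^1$, where Di Blasio's estimate \cite{DiB} is
available. The invariance of Gaussian mollifiers under collisions is
classical, and it was used for hard spheres by Heydecker \cite{He2} in
the study of large deviations. Our bound on the Gronwall factor is a
particle version of a moment estimate in \cite[Section~5]{MM10}. Large
times are reached by balancing a finite time estimate against
relaxation, a device also found in \cite{MM10,CF,He1}.

No result on chaos propagation is used. Apart from the Cauchy theory,
the one outside input is the exponential relaxation of the limit
equation for hard spheres \cite{Mo,LM2}, on which \cite{MM10} relies as
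well. It is stated in Subsection~\ref{sec:HSmodel}.

\subsection{Main results}

We write $\hat\rho(\xi)=\int e^{i\xi\cdot v}\rho(dv)$ and
$\|\varphi\|_\FF=\int(1+|\xi|^4)\,|\hat\varphi(\xi)|\,d\xi$. For
$s>d/2$, the norm of $H^s(\R^d)$ is normalized so as to dominate the
supremum norm.

\begin{theo}\label{theo:main}
Let $d\ge2$ and let $f_0$ be a compactly supported probability on
$\R^d$. For $1\le\ell\le N$ and
$\varphi=\varphi_1\otimes\dots\otimes\varphi_\ell$, set
\[
\Delta_t(\varphi)=\big|\big\la\Pi_\ell f^N_t-f_t^{\otimes\ell},\varphi\big\ra\big| .
\]
\begin{itemize}
\item[(i)] In the case {\bf (HS)} there are $\alpha=\alpha(d)>0$ and a
constant $C$, depending only on $d$ and on a bound for the moment of
order $2d+6$ of $f_0$, such that
\[
\sup_{t\ge0}\Delta_t(\varphi)\le C\,\frac{\ell}{N^{\alpha}}\,
\prod_{j=1}^\ell\|\varphi_j\|_{W^{1,\infty}} .
\]
\item[(ii)] In the case {\bf (MM)} there is a constant $C$, depending
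only on $d$, $b$ and a bound for the sixth moment of $f_0$, such that
\[
\sup_{t\ge0}\Delta_t(\varphi)\le C\,\frac{\ell^2}{N}\,
\prod_{j=1}^\ell\|\varphi_j\|_{\FF} .
\]
\item[(iii)] In the case {\bf (GMM)}, for all $s>d/2$ and $t\ge0$,
\[
\Delta_t(\varphi)\le2\,e^{3t}\,\frac{\ell^2}{N}\,
\prod_{j=1}^\ell\|\varphi_j\|_{H^s} .
\]
\end{itemize}
\end{theo}

\begin{rems}
(1) The corresponding rates stated in \cite{MM10} are of the form
$\exp(-c\sqrt{\log N})$ in (i), $N^{-2/d+\delta}$ in (ii) and $N^{-1/2}$
in (iii). Each part of Theorem~\ref{theo:main} therefore implies its
counterpart there.

(2) A polynomial rate as in (i) is known for $d\ge3$ from \cite{He1},
and a rate $\ell^2/N$ for bounded kernels and bounded times is known
from \cite{GM}. We are not aware of an earlier proof of the uniform rate
$1/N$ in (ii).

(3) If the embedding $H^s\subset L^\infty$ has norm $c_s$ instead, the
bound (iii) is multiplied by $c_s^\ell$. Our normalization is implicit
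in \cite{MM10}, whose abstract estimate contains the product of the
supremum norms of the $\varphi_j$.
\end{rems}

\subsection{Some open questions}

We have not optimized $\alpha$, and it is natural to ask whether the
rate $1/N$ also holds for hard spheres, uniformly in time. We also do
not treat initial data conditioned to a sphere of constant energy.

\subsection{Plan of the paper}

Section~\ref{sec:setting} contains two elementary lemmas common to both
models. Parts (ii) and (iii) are proved in Section~\ref{sec:Maxwell} and
part (i) in Section~\ref{sec:HS}. Section~\ref{sec:plane} is needed only
for hard spheres with $d=2$. It extends to measures a relaxation
estimate which, in that dimension, is published for $L^2$ data.

\section{The general setting}\label{sec:setting}

\subsection{Notation}

Let $\la v\ra=(1+|v|^2)^{1/2}$. We shall often use
\begin{equation}\label{eq:elem}
|v-v_*|\le\la v\ra\la v_*\ra,\qquad\la v'\ra\le\la v\ra\la v_*\ra .
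\end{equation}
For a signed measure $\rho$ we set $\|\rho\|_k=\int\la v\ra^k\,d|\rho|$,
and we write $m_k(\rho)=\|\rho\|_k$ when $\rho$ is a probability. In
that case $U_\rho$ is its mean,
$\Theta_\rho=d^{-1}\la\rho,|v-U_\rho|^2\ra$ is its temperature, and
$M_\rho$ is the Gaussian with mean $U_\rho$ and covariance
$\Theta_\rho I$. For $0<\eps\le1$, $\omega_\eps$ is the centered
Gaussian density with covariance $\eps^2I$ on $\R^d$ or $\R^{2d}$. We
write $\rho^\eps=\rho*\omega_\eps$, for functions as well as measures.
Finally
\[
\beta_0=\int b\,d\sigma,\qquad
\beta_1=\int b\,\sin(\theta/2)\,d\sigma,\qquad
\beta_2=\int b\,\sin^2\theta\,d\sigma .
\]
Since $|z'|=|z|$ and $|z'-z|\le2|z|\sin(\theta/2)$, we have
\begin{equation}\label{eq:Lbound}
|\LL\Psi(z)|\le2\beta_1\,|z|\sup_{|y|\le|z|}|\nabla\Psi(y)| .
\end{equation}

\subsection{Collisions in Fourier variables}

Let $e_\zeta(z)=e^{i\zeta\cdot z}$. A \emph{trigonometric polynomial} is
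a finite linear combination of such exponentials.

\begin{lem}\label{lem:Bob}
For $z,\zeta\in\R^{2d}$ we have $(\LL e_\zeta)(z)=(\LL e_z)(\zeta)$.
Moreover $(\LL\Psi)^\eps=\LL(\Psi^\eps)$ for every trigonometric
polynomial $\Psi$.
\end{lem}

\begin{proof}
Write $\zeta=(\xi,\xi_*)$ and $\eta=\xi-\xi_*$. Both sides of the first
identity vanish if $u=0$ or $\eta=0$. Otherwise
\[
2\,\zeta\cdot z'=(\xi+\xi_*)\cdot(v+v_*)+|u|\,\eta\cdot\sigma .
\]
The reflection of $\Sph^{d-1}$ that exchanges $u/|u|$ and $\eta/|\eta|$
exchanges the roles of $z$ and $\zeta$ in the integral defining
$\LL e_\zeta(z)$, which proves the identity. It can be written
$\LL e_\zeta=\int b\,(e_{\zeta'}-e_\zeta)\,d\sigma$, with
$|\zeta'|=|\zeta|$. The second claim follows because
$e_\zeta^\eps=e^{-\eps^2|\zeta|^2/2}e_\zeta$.
\end{proof}

\subsection{Moment bounds}

The following is a form of Povzner's inequality \cite{Po}.

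\begin{lem}\label{lem:mom}
Let $p\ge4$ be even and let $\rho$ be a probability with moments of all
orders and $m_2(\rho)\le\mathcal E$. Then
\begin{equation}\label{eq:Pov}
\la Q(\rho,\rho),\la v\ra^p\ra
\le-c\,m_{p+\gamma}(\rho)+C\,m_{p+\gamma-1}(\rho),
\end{equation}
where $c,C>0$ depend only on $p$, $\mathcal E$, an upper bound for
$\beta_1$ and a lower bound for $\beta_2$.
\end{lem}

\begin{proof}
Write $\sigma=\cos\theta\,u/|u|+\sin\theta\,n$ with $n$ a unit vector
orthogonal to $u$, and let $a=\cos^2(\theta/2)$. Then
\[
\la v'\ra^2=a\la v\ra^2+(1-a)\la v_*\ra^2+Y,\qquad
\la v_*'\ra^2=(1-a)\la v\ra^2+a\la v_*\ra^2-Y,
\]
where $Y=\sin\theta\,|u|\,v\cdot n=\sin\theta\,|u|\,v_*\cdot n$, so that
$|Y|\le2\sin\theta\,|v||v_*|$. Expand the powers of order $p/2$. We have
$1-a^{p/2}-(1-a)^{p/2}\ge2a(1-a)=\frac12\sin^2\theta$, and every mixed
term contains a factor $Y$ or $a(1-a)$. Integrating in $\sigma$,
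\[
\LL\big(\la\cdot\ra^p\oplus\la\cdot\ra^p\big)
\le-\tfrac12\beta_2\big(\la v\ra^p+\la v_*\ra^p\big)
+C\beta_1\big(\la v\ra^{p-1}\la v_*\ra+\la v\ra\la v_*\ra^{p-1}\big).
\]
This gives \eqref{eq:Pov} if $\gamma=0$. If $\gamma=1$, multiply by
$|u|$ and use $|\la v\ra-\la v_*\ra|\le|u|\le\la v\ra+\la v_*\ra$.
\end{proof}

By H\"older's and Young's inequalities, the right side of
\eqref{eq:Pov} is at most $C-c\,m_p(\rho)$, with new constants. Suppose
that $\beta_0<\infty$, that $V_0$ is deterministic, and that $f_0$ and
$\mu_0$ satisfy the assumptions of the lemma. Using \eqref{eq:lin}, we
deduce
\begin{equation}\label{eq:mom}
\sup_{t\ge0}m_p(f_t)\le C\,m_p(f_0),\qquad
\sup_{t\ge0}\E\,m_p(\mu_t)\le C\,m_p(\mu_0).
\end{equation}
For hard spheres and $p=4$, the inequality $m_3m_4\le m_2m_5$ bounds the
right side of \eqref{eq:Pov} by $(C-c\,m_3)\,m_4$. Hence
$m_4(\mu_t)\exp\int_0^t(c\,m_3(\mu_s)-C)\,ds$ is a supermartingale, and
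the same quantity for $f_t$ is nonincreasing. As $m_4\ge1$, we obtain
\begin{equation}\label{eq:expmom}
\E\,e^{c\int_0^tm_3(\mu_s)ds}\le e^{Ct}\,m_4(\mu_0),\qquad
e^{c\int_0^tm_3(f_s)ds}\le e^{Ct}\,m_4(f_0).
\end{equation}

\section{(True) Maxwellian molecules}\label{sec:Maxwell}

\subsection{The model}

We assume {\bf (MM)}. If $\beta_0<\infty$, then $V_t$ is a jump process
with bounded rates, and \eqref{eq:B} is an ordinary differential
equation in each space of measures with finite norm $\|\cdot\|_k$. If
$\beta_0=\infty$, both equations are understood weakly, against bounded
$C^1$ test functions with bounded gradient (see \cite{Ta,TV,CF}). Our
argument then applies to any weak solutions that conserve momentum and
energy.

Let $F_t(\xi)$, $\xi=(\xi_1,\dots,\xi_N)$, be the Fourier transform of
$f^N_t$, and let $H_t(\xi)=\prod_j\hat f_t(\xi_j)$. By
Lemma~\ref{lem:Bob},
\begin{equation}\label{eq:Fourier}
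\partial_tF_t=G^NF_t,\qquad
\partial_t\hat f_t=\int b\,\big[\hat f_t^+\hat f_t^--\hat f_t\big]\,d\sigma .
\end{equation}
Here $w^\pm(\eta)=w(\eta^\pm)$ for a function $w$ on $\R^d$, with
$\eta^\pm=(\eta\pm|\eta|\sigma)/2$, and $\theta$ is the angle between
$\eta$ and $\sigma$. Thus $|\eta^+|=|\eta|\cos(\theta/2)$ and
$|\eta^-|=|\eta|\sin(\theta/2)$.

A translation of the velocities multiplies $F_t$ and $H_t$ by the same
factor of modulus one, so we assume $U_{f_0}=0$. Until
Subsection~\ref{sec:Mproof} we also assume $\beta_0<\infty$. The
constants of this section depend only on $d$, upper bounds for
$m_6(f_0)$ and $\beta_1$, and a lower bound for $\beta_2$. In particular
they do not depend on $\beta_0$, and $m_6(f_t)\le C$ by \eqref{eq:mom}.

\subsection{Statement of the result}

\begin{theo}\label{theo:Maxwell}
Let $W(\xi)=|\sum_j\xi_j|^2+|\xi|^2+|\xi|^4$, and let $n(\xi)$ be the
number of nonzero $\xi_j$. For all $t\ge0$ and $\xi\in\R^{dN}$,
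\begin{equation}\label{eq:M1}
|F_t(\xi)-H_t(\xi)|\le\frac CN\,W(\xi).
\end{equation}
If $\beta_0<\infty$, we also have
\begin{equation}\label{eq:M2}
|F_t(\xi)-H_t(\xi)|\le\frac2N\,e^{3\beta_0t}\,n(\xi)^2 .
\end{equation}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main}, (ii) and (iii)]
The Fourier transform of $\Pi_\ell f^N_t-f_t^{\otimes\ell}$ is $F_t-H_t$
evaluated at $\xi=(\xi_1,\dots,\xi_\ell,0,\dots,0)$. At such a point
$n(\xi)\le\ell$ and
\[
W(\xi)\le3\ell^2\max_{j\le\ell}(1+|\xi_j|^4)
\le3\ell^2\prod_{j\le\ell}(1+|\xi_j|^4).
\]
Fourier inversion gives (ii). It also gives (iii), with
$(2\pi)^{-d}\|\hat\varphi_j\|_{L^1}$ in place of $\|\varphi_j\|_{H^s}$.
The former is the value at $0$ of the function with Fourier transform
$|\hat\varphi_j|$, so it is at most $\|\varphi_j\|_{H^s}$.
\end{proof}

\subsection{The consistency identity}

Let $r_t=G^NH_t-\partial_tH_t$. Since $F_0=H_0$, Duhamel's formula reads
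\begin{equation}\label{eq:Duh}
F_t-H_t=\int_0^te^{(t-s)G^N}r_s\,ds .
\end{equation}
Here $e^{tG^N}$ is the Markov semigroup of Kac's process in the variable
$\xi$, which stays on a sphere. It preserves positivity, and it fixes
$W$.

\begin{lem}\label{lem:defect}
Let $X=(X_1,\dots,X_N)$ have law $f_t^{\otimes N}$, and define the
random function $A(v)=\sum_j\big(e^{i\xi_j\cdot(v-X_j)}-1\big)$. Then
\[
r_t(\xi)=\frac1{2N}\,\E\Big[e^{i\xi\cdot X}\,
\big\la f_t\otimes f_t,\LL(A\otimes A)\big\ra\Big].
\]
\end{lem}

\begin{proof}
Let $E_j(v)=e^{i\xi_j\cdot(v-X_j)}$ and
$\Lambda(\Psi)=\E[e^{i\xi\cdot X}\la f_t\otimes f_t,\LL\Psi\ra]$.
Multiplying $e^{i\xi\cdot X}$ by $E_j(v)$ replaces $X_j$ by $v$.
Therefore Lemma~\ref{lem:Bob} and \eqref{eq:B} give, respectively,
\[
G^NH_t(\xi)=\la f_t^{\otimes N},G^Ne_\xi\ra
=\frac1{2N}\sum_{j\ne k}\Lambda(E_j\otimes E_k),\qquad
\partial_tH_t(\xi)=\frac12\sum_j\Lambda(E_j\oplus E_j).
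\]
On the other hand
\[
A\otimes A=\sum_{j\ne k}E_j\otimes E_k-N\sum_jE_j\oplus E_j
+\Big(N^2+\sum_jE_j\otimes E_j\Big).
\]
The last bracket is a function of $v+v_*$, so $\LL$ annihilates it.
\end{proof}

\subsection{Decay of the consistency error}

We first recall the contraction argument of \cite{GTW}. Let $k\ge2$ and
suppose that
\[
\partial_tw=\int b\,[\phi_1w^++\phi_2w^--w]\,d\sigma+S,\qquad
|\phi_1|,|\phi_2|\le1,\qquad|S_t(\eta)|\le a(t)\,|\eta|^k .
\]
Suppose also that $y(t)=\sup_\eta|w_t(\eta)|/|\eta|^k$ is locally
bounded, and set
$\lambda_k=\int b\,[1-\cos^k(\theta/2)-\sin^k(\theta/2)]\,d\sigma$. Then
\[
e^{\beta_0t}y(t)\le y(0)
+\int_0^te^{\beta_0s}\big[(\beta_0-\lambda_k)\,y(s)+a(s)\big]\,ds,
\]
and Gronwall's lemma yields
\begin{equation}\label{eq:GTW}
y(t)\le e^{-\lambda_kt}y(0)+\int_0^te^{-\lambda_k(t-s)}a(s)\,ds .
\end{equation}
Note that $\lambda_2=0$ and $\lambda_3\ge\beta_2/4$.

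\begin{lem}\label{lem:decay}
There are $C,\lambda>0$ such that, for every trigonometric polynomial
$A$ on $\R^d$ and every $t\ge0$,
\[
\big|\la f_t\otimes f_t,\LL(A\otimes A)\ra\big|\le Ce^{-\lambda t}\,[A]^2,
\qquad[A]:=|A(0)|+|\nabla A(0)|+\|\nabla^2A\|_\infty .
\]
\end{lem}

\begin{proof}
Let $M=M_{f_0}$.

\smallskip\noindent{\sl Step 1. Second moments.}
Let $q$ be a traceless quadratic form. We have
$q(v')+q(v_*')-q(v)-q(v_*)=\frac12(|u|^2q(\sigma)-q(u))$. At fixed
$\theta$, the average of $|u|^2q(\sigma)$ is
$(\cos^2\theta-\frac{\sin^2\theta}{d-1})\,q(u)$. Hence
\begin{equation}\label{eq:q}
\LL(q\oplus q)(v,v_*)=-\lambda_*\,q(v-v_*),\qquad
\lambda_*=\frac{d\,\beta_2}{2(d-1)},
\end{equation}
and so $\la f_t,q\ra=e^{-\lambda_*t}\la f_0,q\ra$. It follows that the
traceless form
\[
q_t(\eta)=\tfrac12\la f_t-M,(\eta\cdot v)^2\ra
=\tfrac12\la f_t,(\eta\cdot v)^2-|\eta|^2|v|^2/d\ra
\]
equals $e^{-\lambda_*t}q_0(\eta)$. By \eqref{eq:q} at the point
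$(\eta,0)$, it solves
$\partial_tq_t=\int b\,[q_t^++q_t^--q_t]\,d\sigma$.

\smallskip\noindent{\sl Step 2. Relaxation in Fourier variables.}
Let $w_t=\hat f_t-\hat M+q_t$. Taylor's formula gives
$|w_t(\eta)|\le C|\eta|^3$. From \eqref{eq:Fourier} and
$\hat M^+\hat M^-=\hat M$,
\[
\partial_tw=\int b\,[\hat f^-w^++\hat M^+w^--w]\,d\sigma
+\int b\,[(1-\hat f^-)\,q^++(1-\hat M^+)\,q^-]\,d\sigma .
\]
The last bracket is bounded by
$Ce^{-\lambda_*t}|\eta|^3\sin(\theta/2)$. By \eqref{eq:GTW} with $k=3$,
we get $|w_t(\eta)|\le Ce^{-\lambda't}|\eta|^3$ for some
$\lambda'\in(0,\lambda_*)$. Consequently $g=f_t\otimes f_t-M\otimes M$
satisfies $|\hat g(\zeta)|\le Ce^{-\lambda't}\la\zeta\ra^3$, and
therefore $\|g^\eps\|_{L^\infty}\le C\eps^{-2d-3}e^{-\lambda't}$.

\smallskip\noindent{\sl Step 3. Conclusion.}
Let $\Psi=A\otimes A$ with $[A]=1$. Then $|\nabla\Psi|\le C\la z\ra^3$
and $|\nabla^2\Psi|\le C\la z\ra^2$. By \eqref{eq:Lbound},
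\[
|\LL\Psi|\le C\la z\ra^4,\qquad
|\LL(\Psi-\Psi^\eps)|\le C\eps\,\la z\ra^3 .
\]
Lemma~\ref{lem:Bob} gives
$\la M\otimes M,\LL e_\zeta\ra=\LL(\hat M\otimes\hat M)(\zeta)=0$, and
then
\[
\la f_t\otimes f_t,\LL\Psi\ra=\la g,\LL\Psi\ra
=\la g,\LL(\Psi-\Psi^\eps)\ra+\la g^\eps,\LL\Psi\ra .
\]
The first term is at most $C\eps$ in modulus. In the second we use the
$L^\infty$ bound on $\{|z|\le1/\eps\}$ and the sixth moments outside
this ball. The total is at most
$C(\eps+\eps^{-4d-7}e^{-\lambda't})$, and we choose
$\eps=e^{-\lambda't/(4d+8)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:Maxwell}}\label{sec:Mproof}

\noindent{\sl Step 1. Proof of \eqref{eq:M1} with cutoff.}
For the function $A$ of Lemma~\ref{lem:defect} we have
$\|\nabla^2A\|_\infty\le|\xi|^2$ and
\[
|\nabla A(0)|\le\Big|\sum_j\xi_j\Big|+\sum_j|\xi_j|^2|X_j|,\qquad
|A(0)|\le\Big|\sum_j\xi_j\cdot X_j\Big|+\sum_j|\xi_j|^2|X_j|^2 .
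\]
The $X_j$ are independent and centered, with bounded fourth moments.
Minkowski's inequality thus gives $\E\,[A]^2\le C\,W(\xi)$. By
Lemmas~\ref{lem:defect} and~\ref{lem:decay},
\[
|r_s|\le\frac CN\,e^{-\lambda s}\,W .
\]
Since $e^{tG^N}W=W$, \eqref{eq:M1} follows from \eqref{eq:Duh}.

\smallskip\noindent{\sl Step 2. Proof of \eqref{eq:M2}.}
We have $|A|\le2n(\xi)$, so $|r_s|\le4\beta_0n^2/N$. A collision
increases $n$ only if exactly one of the two frequencies is zero, and
then by at most one. Such collisions have total rate at most
$\beta_0n$. Hence $G^N(n^2)\le\beta_0n(2n+1)\le3\beta_0n^2$, and
$e^{tG^N}(n^2)\le e^{3\beta_0t}n^2$. We conclude again by
\eqref{eq:Duh}.

\smallskip\noindent{\sl Step 3. Removal of the cutoff.}
Now allow $\beta_0=\infty$. Let $b_R=\min(b,R)$, and mark with an index
$R$ the objects associated with $b_R$ and the same initial data. We have
$\delta_R:=\int(b-b_R)\sin(\theta/2)\,d\sigma\to0$ as $R\to\infty$.

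The function $F_t$ is Lipschitz, uniformly in $t$. So \eqref{eq:Lbound}
gives $|(G^N-G^N_R)F_t|\le C_N\delta_R|\xi|$, and Duhamel's formula for
$G^N_R$ gives $|F_t-F_{R,t}|\le C_N\,t\,\delta_R|\xi|$. Next,
$|\nabla\hat f_t(\eta)|\le C|\eta|$ implies
$|\hat f^+\hat f^--\hat f|\le C|\eta|^2\sin(\theta/2)$. Thus
\eqref{eq:GTW} applies to $w=\hat f-\hat f_R$, with the kernel $b_R$,
$k=2$ and $a=C\delta_R$. It gives
$|\hat f_t-\hat f_{R,t}|\le Ct\,\delta_R|\eta|^2$. The constant in
Step~1 is uniform for large $R$, so we may let $R\to\infty$ in
\eqref{eq:M1} at fixed $N$, $t$ and $\xi$. \qed

\section{Hard spheres}\label{sec:HS}

\subsection{The model}\label{sec:HSmodel}

We assume {\bf (HS)}. Let $\dist(\rho,\tilde\rho)$ be the supremum of
$\la\rho-\tilde\rho,\varphi\ra$ over the $1$-Lipschitz functions
$\varphi$ with $|\varphi|\le1$. Then
\begin{equation}\label{eq:dist}
\begin{gathered}
\dist(\rho,\tilde\rho)\le\min\big(2,\ C\eps+\|\rho^\eps-\tilde\rho^\eps\|_0\big),\\
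\dist(M_\rho,M_{\tilde\rho})\le|U_\rho-U_{\tilde\rho}|
+\sqrt d\,\big|\Theta_\rho^{1/2}-\Theta_{\tilde\rho}^{1/2}\big| .
\end{gathered}
\end{equation}
Let $\PP$ be the set of probabilities $\rho$ with moments of all orders
such that $|U_\rho|\le1$ and $1/2\le\Theta_\rho\le2$. From now on
constants depend only on $d$, unless stated otherwise.

We use three published facts on the limit equation.
\begin{itemize}
\item[{\bf (F1)}] Every probability $\rho$ with finite energy is the
initial datum of a unique conservative solution $S_t\rho$ of
\eqref{eq:B}, which is $C^1$ in time for the total variation norm.
Moments that are finite initially remain locally bounded. For $t\ge1$,
$m_k(S_t\rho)$ is bounded in terms of $k$, $d$ and $m_2(\rho)$. See
\cite{LM1}, \cite[Section~1.3]{LM2} and \cite{No}.
\item[{\bf (F2)}] If $d\ge3$, there are $C,\lambda>0$ such that
$\|S_t\rho-M_\rho\|_0\le Ce^{-\lambda t}$ for every probability $\rho$
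with $U_\rho=0$ and $\Theta_\rho=1$. This is the first main theorem of
\cite{LM2}.
\item[{\bf (F3)}] For any $d\ge2$, the same estimate holds if in
addition $\rho\in L^2(\R^d)$, with $C$ depending also on a bound for
$\|\rho\|_{L^2}$ \cite[Theorem~1.2]{Mo}.
\end{itemize}
The map $v\mapsto(v-U)/\sqrt\Theta$, together with the change of time
$t\mapsto\sqrt\Theta\,t$, preserves both \eqref{eq:B} and Kac's process.
So {\bf (F2)} and {\bf (F3)} hold uniformly for $\rho\in\PP$. What we
need from them is
\begin{equation}\label{eq:relax}
\forall\,\rho\in\PP,\ \forall\,t\ge0,\qquad
\dist(S_t\rho,M_\rho)\le Ce^{-\lambda t}.
\end{equation}
For $d\ge3$ this is contained in {\bf (F2)}. For $d=2$ it is deduced
from {\bf (F3)} in Section~\ref{sec:plane}.

\subsection{Statement of the result}

We fix $p=2d+6$.

\begin{theo}\label{theo:HS}
There is $\alpha=\alpha(d)\in(0,1/2]$ such that, if $f_0$ has compact
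support and $V_0$ has law $f_0^{\otimes N}$, then
\[
\sup_{t\ge0}\E\dist(\mu_t,f_t)\le C\,N^{-\alpha},
\]
where $C$ depends only on $d$ and on a bound for $m_p(f_0)$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main}, (i)]
We use Gr\"unbaum's counting argument. Assume
$\|\varphi_j\|_{W^{1,\infty}}\le1$. The product
$\prod_j\la\mu_t,\varphi_j\ra$ is the average of
$\varphi(v_{i_1},\dots,v_{i_\ell})$ over all choices of indices. The
proportion of choices with a repeated index is at most
$\min(1,\ell^2/N)\le\ell/\sqrt N$. By exchangeability,
$\Delta_t(\varphi)\le2\ell/\sqrt N+\ell\,\E\dist(\mu_t,f_t)$.
\end{proof}

\subsection{Stability of mollified solutions}

The next lemma is deterministic.

\begin{lem}\label{lem:stab}
Let $g_t=S_tg_0$ with $g_0\in\PP$. Let $(\mu_t)$ be any measurable path
in $\PP$ with locally bounded moments, and define its defect
\[
D_t=\mu_t^\eps-\mu_0^\eps-\int_0^tQ(\mu_s,\mu_s)^\eps\,ds .
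\]
Then, with $a(s)=m_3(\mu_s)+m_3(g_s)$, we have
$\dist(\mu_t,g_t)\le C\,Y_t\exp\big(C\int_0^ta(s)\,ds\big)$, where
\[
Y_t=\eps(1+t)+\|\mu_0^\eps-g_0^\eps\|_2+\|D_t\|_3
+\int_0^ta(s)\,\|D_s\|_3\,ds .
\]
\end{lem}

\begin{proof}
{\sl Step 1. The commutator.} We claim that
\begin{equation}\label{eq:comm}
\forall\,\rho\in\PP,\qquad
\|Q(\rho^\eps,\rho^\eps)-Q(\rho,\rho)^\eps\|_2\le C\eps .
\end{equation}
For a measure $P$ on $\R^{2d}$, define the measure $JP$ on $\R^d$ by
$\la JP,\varphi\ra=\frac12\la P,\LL(\varphi\oplus\varphi)\ra$.
Conservation of energy gives $\|JP\|_2\le C\|P\|_2$. Testing against
exponentials and using Lemma~\ref{lem:Bob}, we get
$J(P^\eps)=(JP)^\eps$. With $P=\rho\otimes\rho$, the difference in
\eqref{eq:comm} is therefore $J\big(|u|P^\eps-(|u|P)^\eps\big)$. Now
$|u|$ is a $\sqrt2$-Lipschitz function of $z$, so
\[
\big||u|P^\eps-(|u|P)^\eps\big|(z)
\le\sqrt2\int|z-y|\,\omega_\eps(z-y)\,P(dy).
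\]
The right side has norm $\|\cdot\|_2$ at most $C\eps\,m_2(\rho)$, which
proves the claim.

\smallskip\noindent{\sl Step 2. Di Blasio's estimate.}
Let $k\ge0$ and $h$ be functions with finite norms $\|\cdot\|_3$, and
let $\varphi=\operatorname{sign}(h)\la\cdot\ra^2$. Conservation of
energy gives
\[
h(v)\,\big[\varphi(v')+\varphi(v'_*)-\varphi(v)-\varphi(v_*)\big]
\le2\,|h(v)|\,\la v_*\ra^2 .
\]
Together with \eqref{eq:elem}, this gives the first of the two bounds
\begin{equation}\label{eq:DiB}
\la Q(k,h),\varphi\ra\le\|k\|_3\|h\|_2,\qquad
\|Q(k,h)\|_2\le C\|k\|_3\|h\|_3 .
\end{equation}
The second is immediate from \eqref{eq:elem} and the definition of $Q$.

\smallskip\noindent{\sl Step 3. Conclusion.}
Let $k_t=\mu_t^\eps+g_t^\eps$ and $h_t=\mu_t^\eps-g_t^\eps-D_t$. Then
$\|k_t\|_3\le Ca(t)$, and $t\mapsto h_t$ is absolutely continuous in
$L^1(\la v\ra^2dv)$. By \eqref{eq:comm} and the symmetry of $Q$,
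\[
\partial_th_t=Q(\mu_t,\mu_t)^\eps-Q(g_t,g_t)^\eps
=Q(k_t,h_t)+Q(k_t,D_t)+R_t,\qquad\|R_t\|_2\le C\eps .
\]
Hence \eqref{eq:DiB} gives, for almost every $t$,
\[
\frac d{dt}\|h_t\|_2\le Ca(t)\,\|h_t\|_2+Ca(t)\,\|D_t\|_3+C\eps .
\]
We conclude by Gronwall's lemma and \eqref{eq:dist}.
\end{proof}

\subsection{The estimate on a finite time interval}

For the rest of this section we take $\eps=N^{-1/(d+2)}$, so that
$(N\eps^d)^{-1}=\eps^2$.

\begin{lem}\label{lem:finite}
There are $\kappa\in(0,1/4]$ and $C_1>0$ with the following property.
Let Kac's process start from a deterministic point with $\mu_0\in\PP$,
let $g_0\in\PP$, and let $K=m_p(\mu_0)+m_p(g_0)$. Then for all $t\ge0$,
\[
\E\dist(\mu_t,S_tg_0)\le C\,K^{1/2}\,e^{C_1t}\,
\big(\eps+\|\mu_0^\eps-g_0^\eps\|_2\big)^\kappa .
\]
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:stab} to each trajectory. We shall use
\begin{equation}\label{eq:L2}
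\|h\|_3^2\le C\int\la x\ra^{d+7}h(x)^2\,dx,\qquad
\int\la x\ra^{d+7}\omega_\eps(x-v)^2\,dx\le C\eps^{-d}\la v\ra^{d+7}.
\end{equation}
By \eqref{eq:lin}, $D_t(x)$ is a martingale for each $x$. The pair
$(j,k)$ collides at rate $|v_j-v_k|/N$, and $D_t(x)$ then jumps by
\[
N^{-1}\big[\omega_\eps(x-v_j')+\omega_\eps(x-v_k')
-\omega_\eps(x-v_j)-\omega_\eps(x-v_k)\big].
\]
We compute $\E D_t(x)^2$ from these jumps and integrate in $x$. By
\eqref{eq:L2}, \eqref{eq:mom} and $d+8\le p$,
\[
\E\|D_t\|_3^2\le\frac C{N\eps^d}\int_0^t\E\,m_{d+8}(\mu_s)\,ds
\le CK\,t\,\eps^2 .
\]
Since $m_3^2\le m_p$, we also have $\E\,a(s)^2\le CK$. The
Cauchy--Schwarz inequality then gives
\[
\E\,Y_t\le CK(1+t)^2\big(\eps+\|\mu_0^\eps-g_0^\eps\|_2\big).
\]
Let $I_t=C\int_0^ta(s)\,ds$ be the exponent in Lemma~\ref{lem:stab}. By
\eqref{eq:expmom}, there is $\kappa\in(0,1/4]$ such that
$\E\,e^{4\kappa I_t}\le Ke^{Ct}$. As $\min(2,x)\le2x^\kappa$ for
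$x\ge0$, H\"older's and Jensen's inequalities yield
\[
\E\dist(\mu_t,S_tg_0)\le C\,\E\big[e^{\kappa I_t}Y_t^\kappa\big]
\le C\,\big(Ke^{Ct}\big)^{1/4}\,(\E\,Y_t)^\kappa .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:HS}}

In Steps 1 to 3 we assume $U_{f_0}=0$ and $\Theta_{f_0}=1$, and we set
$K_0=m_p(f_0)$.

\smallskip\noindent{\sl Step 1. The initial datum.}
The initial velocities are independent. Computing variances, with the
help of \eqref{eq:L2} for the second bound, we find
\[
\E\big(|U_{\mu_0}|+|\Theta_{\mu_0}-1|\big)\le C(K_0/N)^{1/2},\qquad
\E\|\mu_0^\eps-f_0^\eps\|_2\le CK_0^{1/2}\eps .
\]
Let $\Omega$ be the event $\{\mu_0\in\PP\}$. The first bound and
\eqref{eq:dist} show that $\mathbb P(\Omega^c)$ and
$\E\dist(M_{\mu_0},M_{f_0})$ are at most $CK_0N^{-1/2}$. On $\Omega$,
the conservation laws give $\mu_t\in\PP$ and $M_{\mu_t}=M_{\mu_0}$ for
all $t$. Moreover $\E[\mathbf 1_\Omega\,m_p(\mu_t)]\le CK_0$ by
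\eqref{eq:mom}.

\smallskip\noindent{\sl Step 2. Times $t\le T$.}
Fix $T\ge0$. We condition on $V_0$ and apply Lemma~\ref{lem:finite} with
$g_0=f_0$. By the Cauchy--Schwarz inequality and Step~1,
\[
\E\big[\mathbf 1_\Omega\dist(\mu_t,f_t)\big]\le CK_0\,e^{C_1T}\eps^\kappa .
\]

\smallskip\noindent{\sl Step 3. Times $t>T$.}
Let $\rho=\mu_{t-T}$. We have
\begin{multline*}
\dist(\mu_t,f_t)\le\dist(\mu_t,S_T\rho)+\dist(S_T\rho,M_{\mu_0})\\
+\dist(M_{\mu_0},M_{f_0})+\dist(M_{f_0},f_t).
\end{multline*}
For the first term we use the Markov property at time $t-T$ and
Lemma~\ref{lem:finite} with $g_0=\rho$, for which the initial error
vanishes. On $\Omega$, the second and fourth terms are at most
$Ce^{-\lambda T}$ by \eqref{eq:relax}. The third was bounded in Step~1.
Gathering Steps 1 to 3,
\[
\sup_{t\ge0}\E\dist(\mu_t,f_t)
\le CK_0\big(e^{C_1T}\eps^\kappa+e^{-\lambda T}+N^{-1/2}\big).
\]
The choice $e^{C_1T}=\eps^{-\kappa/2}$ bounds this by
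$CK_0N^{-\alpha_0}$, for some $\alpha_0=\alpha_0(d)\in(0,1/2]$.

\smallskip\noindent{\sl Step 4. General mean and temperature.}
Let $\Theta=\Theta_{f_0}$, and let constants now depend also on a bound
for $m_p(f_0)$. Comparing $\mu_t$ and $f_t$ with the Dirac mass at
$U_{f_0}$, the conservation laws give
$\E\dist(\mu_t,f_t)\le2\sqrt{d\,\Theta}$. If $\Theta>0$, rescaling to
mean $0$ and temperature $1$ gives the second bound
$C\Theta^{-p/2}N^{-\alpha_0}$. The smaller of the two is at most
$CN^{-\alpha_0/(p+1)}$. \qed

\section{Complement: relaxation of measures in dimension two}
\label{sec:plane}

It remains to prove \eqref{eq:relax} for hard spheres when $d=2$. We
iterate the gain term, as in \cite{MW,Ab,LM2}, to show that the solution
is exponentially close to a bounded set of $L^2$. In the plane, three
iterations suffice.

By scaling we assume $U_\rho=0$ and $\Theta_\rho=1$. By {\bf (F1)}, after
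replacing $\rho$ by $S_1\rho$, we may assume that $f_t=S_t\rho$
satisfies $m_k(f_t)\le C_k$ for all $k$ and all $t\ge0$.

\smallskip\noindent{\sl Step 1. The decomposition.}
Write $Q(f_t,f_t)=Q^+(f_t,f_t)-\nu_tf_t$, where
\[
\la Q^+(f,g),\varphi\ra=\iiint|u|\,\varphi(v')\,f(dv)\,g(dv_*)\,d\sigma,
\qquad\nu_t(v)=\int|v-v_*|\,f_t(dv_*).
\]
We have $\nu_t\ge c>0$. For $|v|\ge1$ this follows from Jensen's
inequality. For $|v|\le1$ it follows from
\[
4\le\Big(\int|v-v_*|^2f_t(dv_*)\Big)^2
\le\nu_t(v)\int|v-v_*|^3f_t(dv_*).
\]
Define $g^0=f$ and
\begin{equation}\label{eq:iter}
g^{n+1}_t=\int_0^te^{-\int_s^t\nu_\tau d\tau}\,Q^+(g^n_s,g^n_s)\,ds .
\end{equation}
We compare this with Duhamel's formula for $f_t$. By induction
$0\le g^n_t\le f_t$, and \eqref{eq:elem} gives
\[
\|f_t-g^{n+1}_t\|_k\le C_ke^{-ct}
+C_k\int_0^te^{-c(t-s)}\|f_s-g^n_s\|_{k+1}\,ds .
\]
Hence $\|f_t-g^n_t\|_k\le C_{k,n}e^{-ct/2}$ for all $k$ and $n$.

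\smallskip\noindent{\sl Step 2. The $L^2$ bound on $g^3$.}
For $e\in\Sph^1$, let $\pi_eg$ be the image of $g$ under
$v\mapsto v\cdot e$. In the plane, $v'$ has the same law as
$(v\cdot e)\,e+(v_*\cdot e^\perp)\,e^\perp$ with $e$ uniform on
$\Sph^1$. Let $g\ge0$ and $\tilde g=\la v\ra^{k+1}g$. By
\eqref{eq:elem}, $\la v\ra^kQ^+(g,g)$ is dominated by the average over
$e$ of the product measures
$\pi_e\tilde g\otimes\pi_{e^\perp}\tilde g$, each taken in the frame
$(e,e^\perp)$. The Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:proj}
\|\la v\ra^kQ^+(g,g)\|_{L^r(\R^2)}
\le\int_{\Sph^1}\big\|\pi_e(\la v\ra^{k+1}g)\big\|_{L^r(\R)}^2\,de .
\end{equation}
The exponential in \eqref{eq:iter} is at most $e^{-c(t-s)}$. So each of
the following bounds on $Q^+(g^n_s,g^n_s)$, being uniform in $s$, passes
to $g^{n+1}_t$.

First, for fixed $v\ne v_*$, the variable $v'\cdot e$ has the arcsine
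law on an interval of length $|u|$. Its density has $L^{3/2}$ norm
$C|u|^{-1/3}$. Thus
\[
\big\|\pi_e\big(\la v\ra^2Q^+(f_s,f_s)\big)\big\|_{L^{3/2}}
\le C\iint|u|^{2/3}\la v\ra^2\la v_*\ra^2f_s(dv)\,f_s(dv_*)\le C,
\]
and $\|\pi_e(\la v\ra^2g^1_t)\|_{L^{3/2}}\le C$ for all $e$ and $t$.

Second, \eqref{eq:proj} with $k=1$ and $r=3/2$ gives
$\|\la v\ra g^2_t\|_{L^{3/2}}\le C$.

Third, let $h=\la v\ra g^2_t$. Plancherel's formula on lines and the
H\"older and Hausdorff--Young inequalities give
\[
\int_{\Sph^1}\|\pi_eh\|_{L^2}^2\,de
=C\int_{\R^2}\frac{|\hat h(\xi)|^2}{|\xi|}\,d\xi
\le C\big(\|\hat h\|_{L^\infty}^2+\|\hat h\|_{L^3}^2\big)\le C .
\]
Then \eqref{eq:proj} with $k=0$ and $r=2$ gives $\|g^3_t\|_{L^2}\le C$.

\smallskip\noindent{\sl Step 3. Conclusion.}
For $s$ larger than an absolute constant, the probability
$\rho_s=g^3_s/\|g^3_s\|_0$ belongs to $\PP$ and satisfies
\[
\|\rho_s\|_{L^2}+m_4(\rho_s)\le C,\qquad
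\|\rho_s-f_s\|_2\le Ce^{-cs/2}.
\]
Apply Lemma~\ref{lem:stab} to the two solutions $S_tf_s$ and
$S_t\rho_s$. The defect vanishes, and $a$ is bounded by \eqref{eq:mom}.
Letting $\eps\to0$, we get
$\dist(f_{s+t},S_t\rho_s)\le Ce^{Ct-cs/2}$. With {\bf (F3)} and
\eqref{eq:dist},
\[
\dist(f_{s+t},M_\rho)\le Ce^{Ct-cs/2}+Ce^{-\lambda t}+Ce^{-cs/2}.
\]
Taking $t=\delta s$ with $\delta>0$ small proves \eqref{eq:relax}, with
a new $\lambda$, for large times. For bounded times it follows from
$\dist\le2$. This completes the proof of Theorem~\ref{theo:main}. \qed

\end{document}
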